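\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mz}{\mathfrak{z}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\mc}{\mathfrak{c}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\sld}{\mathfrak{sl}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}[1]{\operatorname{Span}\{#1\}}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

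\title{Regular elements and Ricci-flat metrics\\ on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct left-invariant indefinite Ricci-flat metrics on nilpotent Lie groups from the Jordan form of a generic inner derivation.

We prove that every nilpotent Lie group of dimension $\leq10$ has such a metric, without using a classification or a computer. In any dimension $n$, the same holds when the generic centralizer is abelian, hence for all filiform groups and all Borel nilradicals, and for two-step groups whose commutator has dimension $<n/3$ or whose center has dimension $\geq n/2-2$.
\end{abstract}

\section*{Introduction}
A homogeneous Riemannian metric with $\ric=0$ is flat \cite{AK}. This fails in indefinite signature, where nilpotent Lie groups supply many examples; if the structure constants are rational, the metrics descend to compact quotients \cite{Malcev}. For a left-invariant metric, Ricci-flatness is a system of algebraic equations on the Lie algebra, and Conti, del Barco and Rossi \cite{CdBR} asked whether it can always be solved:
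\begin{center}
\emph{is there a Ricci-flat metric, of some signature, on each nilpotent Lie algebra?}
\end{center}

Using involutions of nice diagrams, they gave a positive answer in dimension $\leq6$, for nice Lie algebras of dimension $7$, for two-step Lie algebras attached to graphs, and for some parabolic nilradicals. The best low-dimensional result we know is due to Conti \cite{Conti}, who used gradings and filtrations to cover all nilpotent Lie algebras of dimension $\leq7$ and the nice ones of dimension $\leq9$. His proof runs by computer through the classifications, which stop at these dimensions. In arbitrary dimension, existence is also known for filiform Lie algebras of rank two and almost abelian ones \cite{XY}, for Lie algebras with large center (Yan and Deng, see the references in \cite{Conti}), and for two-step Lie algebras obtained from quivers \cite{Mizoguchi}.

In this paper we prove that \emph{every nilpotent Lie algebra of dimension $\leq10$ has a Ricci-flat metric} (Theorem~\ref{thm:ten}). This contains both theorems of \cite{Conti}, and requires no nice basis.

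The main tool works in every dimension. The Jordan form of $\ad x$, for a generic element $x$, grades the underlying vector space. We show that the Lie bracket has positive degree, and that its part of degree one is determined by the brackets in the centralizer of $x$. When this part vanishes, a Ricci-flat metric on an almost abelian degeneration can be deformed to one on the given Lie algebra (Theorem~\ref{thm:core}). This applies to all filiform Lie algebras, to the nilradicals of all split Borel subalgebras, and whenever no Jordan block is as long as two others together.

For two-step Lie algebras we use fixed point arguments instead. We obtain a Ricci-flat metric when the commutator has less than a third of the dimension $n$, or the center has dimension at least $n/2-2$ (Theorem~\ref{thm:twostep}). This covers all two-step Lie algebras of dimension $\leq14$.

Forcing the Ricci tensor to vanish by means of a self-dual filtration is the idea of \cite{Conti} (see also \cite{Hervik}), and Proposition~\ref{prop:flag} is a variant of his construction. The two-step ansatz, with a degenerate center, extends the Lorentzian one of \cite{Boucetta,GB}.

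We do not settle the question in general. In particular, it remains open for two-step Lie algebras outside the two ranges above. We also do not study whether our metrics are flat.

\section{Adapted metrics}
In this section we fix notation and describe metrics whose Ricci tensor vanishes, wholly or in part, for reasons of degree.

Throughout, $\g$ is a nonabelian real nilpotent Lie algebra of dimension $n$, with bracket $\mu$, commutator $\g'$ and center $\mz$. The centralizer of $I\subset\g$ is $\mz(I)$. A metric is a nondegenerate scalar product. It extends to tensors, with $\langle A,B\rangle=\tr(AB^*)$ on endomorphisms and the determinant convention on two-forms. The Ricci tensor and the Ricci operator satisfy (see \cite{CR,CdBR})
\begin{gather}
2\ric(v,w)=\langle dv^\flat,dw^\flat\rangle-\langle\ad v,\ad w\rangle,\label{eq:ric}\\
4\tr(\Ric\circ X)=\langle X\cdot\mu,\mu\rangle,\qquad X\in\End\g,\label{eq:moment}
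\end{gather}
where $X\cdot\mu=X[\cdot,\cdot]-[X\cdot,\cdot]-[\cdot,X\cdot]$ and $\mu$ is viewed in $\g^*\otimes\g^*\otimes\g$. Suppose that $\g=\mathfrak a\ltimes\ml$, with $\mathfrak a$ and $\ml$ abelian and orthogonal. If a basis of $\mathfrak a$ acts by operators $D_i$ and has inverse Gram matrix $h^{ij}$, then \eqref{eq:ric} gives
\begin{equation}\label{eq:model}
2\Ric|_\ml=\sum h^{ij}[D_i,D_j^*],\qquad \ric(\mathfrak a,\ml)=0.
\end{equation}

Let $\g=\bigoplus_{i\in\R}\g_i$ be a grading of the vector space, with $\dim\g_i=\dim\g_{-i}$; elements of $\g_i$ have \emph{weight} $i$. Tensors inherit a grading, and we say that a tensor has degree $\geq d$ if all its homogeneous components do. A metric is \emph{adapted} if $\langle\g_i,\g_j\rangle=0$ for $i+j>0$, and \emph{graded} if this holds for $i+j\neq0$. The graded part of an adapted metric is again a metric.

\begin{lemma}\label{lem:degree}
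Suppose that the metric is adapted and $\mu$ has degree $\geq d$. Then $\ric(\g_i,\g_j)=0$ for $i+j>-2d$. For $i+j=-2d$, it is given by \eqref{eq:ric} applied to the degree $d$ part of $\mu$ and the graded part of the metric.
\end{lemma}
\begin{proof}
The induced metrics on tensors are adapted, and for $v\in\g_i$ both $\ad v$ and $dv^\flat$ have degree $\geq i+d$.
\end{proof}

\begin{proposition}\label{prop:flag}
Let $I_1\subset\dots\subset I_r=R$ be abelian ideals with $\dim I_j=j$ and $\codim\mz(I_j)<j$. Then $\g$ has a Ricci-flat metric in each of these cases:
\begin{enumerate}
\item[(a)] $2r\geq n-1$;
\item[(b)] there is an ideal $\mh$ of codimension $r$ with $[\g,\mh]\subset R\subset\mh\subset\mz(R)$, and a metric on $\mh/R$ for which the forms $d\xi|_\mh$, $\xi\in\g^*$, span an isotropic subspace of $\Lambda^2(\mh/R)^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (a), truncate the chain at $r=\lfloor n/2\rfloor$. Any ideal $\mh$ of codimension $r$ between $R$ and $\mz(R)$ has $\dim\mh/R\leq1$, so it satisfies (b).

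In case (b), choose ideals $\mh=J_r\subset\dots\subset J_0=\g$ with $\codim J_j=j$ and $J_{j-1}\subset\mz(I_j)$. Pick $z_j\in I_j\smallsetminus I_{j-1}$, $u_j\in J_{j-1}\smallsetminus J_j$ and a complement $\mathfrak m$ of $R$ in $\mh$. Give $z_j$ weight $r+1-j$, $u_j$ the opposite weight and $\mathfrak m$ weight zero. Take the graded metric with $\langle u_j,z_j\rangle=1$ that extends the given one on $\mathfrak m$.

Each $\ad v$ has positive degree, so $\ad\g$ is isotropic. Since $[\mh,R]=0$ and $[u_j,z_i]=0$ for $i\leq j$, each $d\xi$ has degree $\geq0$, and its part of degree zero is its restriction to $\mathfrak m$. So $d\g^*$ is isotropic as well, and \eqref{eq:ric} vanishes.
\end{proof}

\section{Regular elements}
In this section we attach a grading to a generic element of $\g$ and use it to produce Ricci-flat metrics.

Call $x\in\g$ \emph{regular} if, for every $k$, the rank of $(\ad x)^k$ is the largest possible among elements of $\g$. Regular elements form a dense Zariski open set. Fix a regular $x\notin\g'$ and a hyperplane $\mk\supset\g'$ not containing $x$, and put $D=\ad x|_\mk$. The list of lengths of the Jordan blocks of $D$ does not depend on these choices, and we call it the \emph{type} of $\g$. With a further $1$ appended, it is the characteristic sequence of \cite{GK}.

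Choose a Jordan basis. In a block $v_1,\dots,v_\ell$, with $Dv_i=v_{i+1}$, give $v_i$ weight $2i-\ell-1$; give $x$ weight zero. Then $D$ is the raising operator of an action of $\sld$ with these weights. Consequently a tensor killed by $D$ has degree $\geq0$, and $\ad_D=[D,\cdot\,]$ maps the endomorphisms of degree $j$ onto those of degree $j+2$ for $j\geq-1$. Let $K_\ell$ be the span of the last vectors of the blocks of length $\ell$, so that $\ker D=\bigoplus K_\ell$.

\begin{lemma}\label{lem:tangent}
For $v\in\mk$, the operator $\ad v|_\mk$ lies in the image of $\ad_D$. In particular
\begin{equation}\label{eq:generic}
[v,k]\in\im D\ \text{ for }k\in\ker D,\qquad [v,Dy]+D[v,y]\in\im D^2\ \text{ for }y\in\ker D^2.
\end{equation}
\end{lemma}
\begin{proof}
For small $t$ the element $x+tv$ is regular, so $D+t\ad v|_\mk$ is conjugate to $D$. Hence $\ad v|_\mk$ is tangent to the conjugacy class, that is, $\ad v|_\mk=[D,X]$ for some $X$. The two expressions in \eqref{eq:generic} equal $DXk$ and $D^2Xy$.
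\end{proof}

As $D$ is a derivation, the bracket of $\mk$ is a sum $\sum_{j\geq0}\mu_j$, where $\mu_j$ has degree $j$ and is killed by $D$. We call $\mu_1$ the \emph{core}.

\begin{lemma}\label{lem:core}
We have $\mu_0=0$. The core is determined by its restriction to $\ker D\times\ker D$, and it maps $K_\ell\times K_{\ell'}$ into $K_{\ell+\ell'}$.
\end{lemma}
\begin{proof}
Write $\ad_jv=\mu_j(v,\cdot)$. The image of $\ad_D$ is graded, so it contains each $\ad_jv$; on the other hand, it contains no nonzero lowest weight vector. Since $\mu_0$ is $\sld$-invariant, $\ad_0\mk$ is a submodule of $\im\ad_D$, hence zero.

Let $M_a$ be the irreducible module of highest weight $a$. As $\mu_1$ is a highest weight vector of weight one, its component $M_a\otimes M_b\to M_c$ between three blocks corresponds to an invariant
\[\theta\in M_1\otimes M_a\otimes M_b\otimes M_c.\]
View $\theta$ as an equivariant map $M_1\otimes M_a=M_{a+1}\oplus M_{a-1}\to\Hom(M_b,M_c)$. If $v\in M_a$ has lowest weight, then $\ad_1v$ has weight $1-a$. Its component of type $M_{a-1}$ is thus a lowest weight vector in $\im\ad_D$, and vanishes. As $\ad_1D^iv=\ad_D^i\ad_1v$, it follows that $\theta$ kills $M_{a-1}$. By skew-symmetry the analogous statement holds for $b$.

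Normalize the Casimir operator $\Omega$ to act on $M_a$ by $a(a+2)$. Number the four factors $0,1,2,3$ and put $\Theta_i=\frac12(\Omega_{0i}-\Omega_0-\Omega_i)$. On $M_1\otimes M_a$, this operator acts by $a$ on $M_{a+1}$ and by $-a-2$ on $M_{a-1}$. So $\Theta_1\theta=a\theta$ and $\Theta_2\theta=b\theta$. Invariance gives $(\Theta_1+\Theta_2+\Theta_3)\theta=-\Omega_0\theta=-3\theta$. Hence $\Theta_3\theta=-(a+b+3)\theta$, and $\theta\neq0$ forces $c=a+b+1$.

For this value of $c$, the invariant is unique up to scale. The component of $\mu_1$ is then a multiple of the projection onto $M_{a+b}$ followed by the map $v_i\mapsto v'_{i+1}$ between blocks. This map is nonzero on the pair of last vectors.
\end{proof}

Let $\g(\tau)$ be the vector space $\g$ with the bracket $\mu(\tau)$ given by
\[[x,v]=Dv,\qquad [v,w]=\sum_{j\geq1}\tau^{j-1}\mu_j(v,w),\qquad v,w\in\mk.\]
For $\tau\neq0$, multiplying $\mk_i$ by $\tau^{i+1}$ and $x$ by $\tau^2$ gives an isomorphism $\g\cong\g(\tau)$. We will solve the Ricci-flat equations on $\g(0)$ and deform. The equations that the deformation cannot reach are handled by the following identity.

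\begin{lemma}\label{lem:bianchi}
For $v\in\mk$ there is $X_v\in\End\g$, polynomial in $\tau$, with $X_vx=-v$ and $X_v\mk\subset\mk$, such that $\tr(\Ric\circ X_v)=0$ for every adapted metric on $\g(\tau)$. If $\mu_1(v,\cdot)=0$, we can arrange that $X_v|_\mk=0$ at $\tau=0$.
\end{lemma}
\begin{proof}
Choose $X_j\in\End\mk$ with $[D,X_j]=\ad_jv$, and put $X_v|_\mk=\sum\tau^{j-1}X_j$. In $\g(\tau)$ we then have $[\ad x,X_v]=\ad v$. Both $\ad x$ and $\ad v$ are derivations, so $\ad x$ kills the tensor $X_v\cdot\mu(\tau)$, which therefore has degree $\geq0$. As $\mu(\tau)$ has degree $\geq1$, the two are orthogonal. Now apply \eqref{eq:moment}.
\end{proof}

Let $g_0$ be the graded metric on $\mk$ for which the blocks are orthogonal and $g_0(v_i,v_j)=\delta_{i+j,\ell+1}$ on each of them. Then $D$ is self-adjoint. We use $g_0$ to identify symmetric forms with self-adjoint endomorphisms. The adapted metrics near $g_0$ are then the $1+X$ with $X$ of degree $\geq0$, and the derivative of the adjoint $T^*$ in the direction $X$ is $[T^*,X]$.

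\begin{theorem}\label{thm:core}
If the core of $\g$ vanishes, then $\g$ has a Ricci-flat metric.
\end{theorem}
\begin{proof}
Extend the adapted metric $1+X$ to $\g(\tau)$ by making $x$ a unit vector orthogonal to $\mk$. The bracket has degree $\geq2$. By Lemma~\ref{lem:degree}, $\ric(x,x)=0$ and $\ric|_\mk$ lies in the space $\mathcal E$ of self-adjoint endomorphisms of degree $\geq4$.

By \eqref{eq:model}, the map $(X,\tau)\mapsto2\ric|_\mk\in\mathcal E$ vanishes at $(0,0)$, and its partial derivative there is $X\mapsto[D,[D,X]]$. This operator maps the endomorphisms of degree $\geq0$ onto those of degree $\geq4$ and commutes with taking adjoints, so it is onto $\mathcal E$. By the implicit function theorem, for small $\tau\neq0$ there is an adapted metric with $\ric|_\mk=0$. Lemma~\ref{lem:bianchi} then gives $0=\tr(\Ric\circ X_v)=-\ric(v,x)$ for all $v\in\mk$.
\end{proof}

\begin{corollary}
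A nilpotent Lie algebra has a Ricci-flat metric if a generic element has abelian centralizer, or if no entry of its type is the sum of two other entries. In particular, filiform Lie algebras and nilradicals of Borel subalgebras of split real semisimple Lie algebras have Ricci-flat metrics.
\end{corollary}
\begin{proof}
In both cases the core vanishes by Lemma~\ref{lem:core}. A filiform Lie algebra has a single block. A generic element of a Borel nilradical is a principal nilpotent element, and these have abelian centralizer \cite{Kostant}.
\end{proof}

\section{Two-step nilpotent Lie algebras}
In this section we consider two-step Lie algebras, whose core is usually nonzero.

Let $[\cdot,\cdot]\colon\Lambda^2V\to Z$ be a linear map. Given a subspace $W\subset V$ and a metric on it, with orthonormal basis $w_a$ and signs $\eps_a$, put
\[B=\sum_{a<b}\eps_a\eps_b[w_a,w_b]^2\in S^2Z.\]
For $\xi\in Z^*$, the number $B(\xi)$ is the square norm of the form $\xi([\cdot,\cdot])$ on $W$.

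\begin{lemma}\label{lem:null}
Let $m\geq1$. There is an $m$-dimensional $W\subset V$ with a metric such that $B=0$ in each of these cases:
\begin{enumerate}
\item[(a)] $m=\dim V-\dim Z\leq4$;
\item[(b)] there are $x\in V$ and a subspace $N\not\ni x$ with $[N,N]\subset[x,N]$ and $\dim[x,N]\leq m-1\leq\dim(N\cap\ker\ad x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $x\neq0$ with $\ad x\colon V\to Z$ of maximal rank. Its kernel $C$ has dimension $\geq m$, and $[C,C]\subset[x,V]$ by \eqref{eq:generic}. For $m\leq2$, take $x\in W\subset C$, which is abelian. For $m=3$, take $W=\Span{x,c_1,c_2}\subset C$. The forms on $W$ are multiples of $c^1\wedge c^2$, which is null if $c^1$ is null and orthogonal to $c^2$.

For $m=4$, add a fourth independent vector $y$ with $[x,y]=[c_1,c_2]$, taking $y\in C$ if this bracket is zero. The forms on $W$ lie in the span of $c^1\wedge y^*$, $c^2\wedge y^*$ and $c^1\wedge c^2+x^*\wedge y^*$. This span is isotropic for the inverse metric $c_1\otimes c_1+c_2\otimes c_2+x\otimes y+y\otimes x$.

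(b) Take independent $c_1,\dots,c_{m-1}\in N\cap\ker\ad x$, and $y_1,\dots,y_j\in N$ such that the $[x,y_i]$ are a basis of $[x,N]$. For a symmetric $j\times j$ matrix $f$ and $\eps>0$, put $w_a=c_a+\eps\sum_if_{ai}y_i$ for $a\leq j$, and $w_a=c_a$ for $a>j$. Declare the $w_a$ orthonormal and orthogonal to $x$, with $\langle x,x\rangle=-\eps^2$. In the basis $[x,y_i]$ we get $B=G(\eps f)-f^2$, where $G(\eps f)=\sum_{a<b}[w_a,w_b]^2$ is positive semidefinite. For small $\eps$, the continuous map $f\mapsto G(\eps f)^{1/2}$ sends a fixed large ball into itself. By Brouwer's theorem it has a fixed point, and there $B=0$.
\end{proof}

We will also use shorted operators \cite{Anderson}. Let $G\in S^2Z$ be positive semidefinite and $Y\subset Z$ a subspace. Among the elements $0\leq G'\leq G$ with image in $Y$ there is a largest one, $G_Y$, given by a Schur complement. Its image is $Y\cap\im G$, and the ranks of $G_Y$ and $G-G_Y$ add up to the rank of $G$. It is monotone in $G$ and in $Y$, and continuous in $G$ as long as $\im G$ is fixed.

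\begin{theorem}\label{thm:twostep}
Let $\g$ be two-step nilpotent, with $\dim\mz\geq n/2-2$ or $\dim\g'<n/3$. Then $\g$ has a Ricci-flat metric. One of the two conditions always holds if $n\leq14$.
\end{theorem}
\begin{proof}
The last claim follows from $\g'\subset\mz$. If $\dim\mz\geq n/2-2$, apply Proposition~\ref{prop:flag} with $R=\mz$, using Lemma~\ref{lem:null}(a) when $2\dim\mz<n$.

Now let $Z=\g'$ have dimension $p<n/3$, so that $m=n-2p\geq p+1$. Write $\g=V\oplus Z$ and $V=\R x\oplus V_0$ with $x$ regular, and take $\mk=V_0\oplus Z$. The space $C=V_0\cap\ker D$ has dimension at least $m-1$, and $[C,V]\subset\im D$ by \eqref{eq:generic}.

\smallskip
\emph{Step 1: two subspaces.} Start from $N=C$. As long as there is $y\in V_0\smallsetminus N$ with $Dy\in[N,N]$ and $[y,N]\subset\im D$, replace $N$ with $N+\R y$. At the end $DN\subset[N,N]\subset\im D$. Put
\[j=\dim N/C=\dim DN,\qquad \beta=\dim[N,N].\]
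If $\beta=j$, then Lemma~\ref{lem:null}(b) and Proposition~\ref{prop:flag}, with $R=Z$, finish the proof. So assume $\beta>j$.

For $\im D\subset R\subset Z$, let $\alpha(R)$ be the codimension of $\{v\in V_0\mid[v,N]\subset R\}$. For $R=\im D$, this space meets $\{v\in V_0\mid Dv\in[N,N]\}$ exactly in $N$, by maximality. The latter space has dimension $\dim C+\beta$, so $\alpha(\im D)\geq\beta-j$. On the other hand $\alpha(Z)=0$, and passing from $R$ to a hyperplane containing $\im D$ raises $\alpha$ by at most $j$. So we can fix $R\neq Z$ with
\[\beta-j\leq\alpha(R)\leq\beta.\]

\emph{Step 2: few generators.} Call a sequence $w_1,\dots,w_k$ in $N$ \emph{admissible} if $Dw_l\in[W_{l-1},W_{l-1}]$ for all $l$, where $W_l$ is the span of the first $l$ terms. We claim that there is one with
\[k\leq\beta+2,\qquad W_k+C=N,\qquad [W_k,W_k]=[N,N].\]
Put $\beta_l=\dim[W_l,W_l]$, and call $l$ \emph{saturated} if $[W_l,W_l]=[W_l+C,W_l+C]$. Starting from any $w_1\in C$, we build admissible sequences with the following property:
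\begin{quote}
$(*)$ there is $i\leq k$ with $\beta_i\geq i-1$, such that either $i=k$ or all of $i,\dots,k$ are saturated.
\end{quote}
Given $y\in N$ with $Dy\in[W_k,W_k]$, we show how to append an element of $y+C$ and keep $(*)$. In doing so we may change earlier terms by elements of $C$, without altering the spaces $[W_l,W_l]$.

Suppose that $k$ is not saturated, so $i=k$. If $[C,W_k]\subset[W_k,W_k]$, there are $c,c'\in C$ with $[c,c']\notin[W_k,W_k]$, and we replace $w_k$ with $w_k+\eps c$ for small $\eps$. So we may assume $[C,W_k]\not\subset[W_k,W_k]$. Then some $w_{k+1}\in y+C$ gives $\beta_{k+1}>\beta_k$, hence $\beta_{k+1}\geq k$.

Suppose that $k$ is saturated, and put $w_{k+1}=y$. Small changes of $w_i,\dots,w_k$ by elements of $C$ leave $[W_l,W_l]$ unaltered for $l\leq k$; choose one that maximizes $\beta_{k+1}$. If $[y,w_i],\dots,[y,w_k]$ are independent modulo $[W_k,W_k]$, then $\beta_{k+1}\geq\beta_i+k-i+1\geq k$. Otherwise one of these brackets is redundant. Varying the corresponding $w_l$, maximality gives $[y,C]\subset[W_{k+1},W_{k+1}]$, so $k+1$ is saturated. In both cases $(*)$ persists.

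We take $y\notin W_k+C$ whenever possible. Failing that, we take $y=0$ if $k$ is not saturated, and stop if it is. The process ends, because each step enlarges $W_k+C$ or $[W_k,W_k]$. When it does, the construction of $N$ forces $W_k+C=N$, and then $[W_k,W_k]=[N,N]$.

Exactly $j$ terms lie outside $C$. Consider a step with $y=0$, and let $j_k=\dim DW_k$. There $DN\cap[W_k,W_k]=DW_k$, so $j+\beta_k-\beta\leq j_k$. Also $\beta_k\geq k-1$. Hence the number of terms lying in $C$ before this step is $k-j_k\leq\beta-j+1$. So at most $\beta-j+2$ terms lie in $C$ at the end, which proves the claim.

\smallskip
\emph{Step 3: the metric.} Since $\im D\subset R\neq Z$, we have
\[\beta+2\leq p+1\leq m\leq\dim V-\dim R-1\leq\dim C.\]
So we can enlarge $W_k$ by elements of $C$ to a space $C_1\oplus Y$ of dimension $\dim V-\dim R-1$, where $C_1\subset C$ and $Y$ is spanned by the terms outside $C$. Put $W=\R x\oplus C_1\oplus Y$. Then $[W,W]\subset R$, and we can write $V=U\oplus W$, $Z=Z_0\oplus R$ with $\dim U=\dim R$.

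Give $U$, $W\oplus Z_0$, $R$ the weights $-1,0,1$; the bracket has degree $\geq1$. Consider a graded metric with $Z_0$ positive definite and orthogonal to $W$, and with $U$ paired with $R$ by an isomorphism $\phi\colon U\to R^*$. By Lemma~\ref{lem:degree}, the Ricci tensor is supported on $U$, where
\[2\ric(v,v)=B(\phi v)-A(v),\qquad A(v)=\sum_a\eps_a\bigl|[v,w_a]\bmod R\bigr|^2.\]
Here $w_a$ is an orthonormal basis of $W$, and $B\in S^2R$. It suffices to make $A$ and $B$ positive semidefinite of the same rank, since then a suitable $\phi$ exists.

On $W$ take the inverse metric $-\lambda x^2+h+u$, where $\lambda>0$ and $h\in S^2C_1$, $u\in S^2Y$ are positive definite. As $[x,V]$ and $[C,V]$ lie in $R$, the form $A$ is positive semidefinite of rank $\alpha(R)$. Identify $Y$ with $DY\subset[N,N]$. Then
\[B=G(u)-\lambda u,\]
where $G(u)\in S^2R$ is the image of $\Lambda^2(h+u)$ under the bracket. For $u\geq0$, the tensor $G(u)$ is positive semidefinite, monotone in $u$, and has image $[C_1+\im u,C_1+\im u]$.

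Choose $Y'\subset Y$ of dimension $\beta-\alpha(R)\leq j$, and put
\[\Phi(u)=\frac1{2\lambda}\bigl(G(u)_Y+G(u)_{Y'}\bigr).\]
Fix a positive definite $u_1\in S^2Y$, and take $\lambda$ so large that $\Phi(u_1)\leq u_1$. As $\Phi$ is monotone, the iterates $\Phi^l(0)$ increase to a limit $u\leq u_1$. By admissibility, the image of $\Phi^l(0)$ contains the first $l$ terms of the sequence that lie outside $C$. So $u$ is positive definite, and $G$ has image $[N,N]$ both at $u$ and at $\Phi^l(0)$ for $l\geq j$. By continuity $\Phi(u)=u$. Writing $G=G(u)$, we obtain
\[2B=(G-G_Y)+(G-G_{Y'}),\qquad 0\leq G-G_Y\leq G-G_{Y'}.\]
Thus $B$ is positive semidefinite of rank $\beta-\dim Y'=\alpha(R)$.
\end{proof}

\section{Ricci-flat metrics in dimension at most ten}
In this section $n\leq10$, and we go through the types that allow a nonzero core. Types are written as strings of digits.

For $P(u,v)=\ad u\ad v+\ad v\ad u$, the Jacobi identity gives
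\begin{equation}\label{eq:polar}
3[u,[v,w]]=P(u,v)w-P(u,w)v.
\end{equation}
So $[\g,\g']$ is spanned by the images of the operators $(\ad v)^2$.

\begin{lemma}\label{lem:three}
If exactly one block has length $3$ and none is longer, then $\g$ has a Ricci-flat metric.
\end{lemma}
\begin{proof}
Let $u,e,r$ be the block of length $3$. We may assume that the core is nonzero.

\smallskip
\emph{Case 1: the core vanishes on $K_1\times K_2$.} Since $\dim K_1+2\dim K_2\leq6$, either $\dim K_2=1$ or $\dim K_1=2$. So $\mu_1=\omega\otimes z$ with $z\in K_2$, and in a suitable basis of $K_1$ the form $\omega$ is $c^1\wedge c^2$ or $c^1\wedge c^2+c^3\wedge c^4$.

For a graded metric on $\g(\tau)$, counting degrees in \eqref{eq:ric} leaves only $\ric(u,u)$ and
\[2\ric(y,y')=\langle y,z\rangle\langle y',z\rangle|\omega|^2,\qquad 2\ric(u,y)=-\langle y,z\rangle\langle du^\flat,\omega\rangle,\]
for $y,y'$ of weight $-1$. Pair the weights $\pm1$ arbitrarily and put $\langle u,r\rangle=t$. On the dual of the weight zero space, let $x^*,e^*,c^2,c^3,\dots$ be unit vectors, with $\langle x^*,c^1\rangle=1$ and $\langle e^*,c^2\rangle=a$. Let $\langle c^1,c^1\rangle$ be $0$ or $-1$ according as $\omega$ has rank $2$ or $4$, and let all other products vanish. Then $|\omega|^2=0$.

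At $\tau=0$ we have $du^\flat=-t\,x^*\wedge e^*$, so
\[\langle du^\flat,\omega\rangle=-ta,\qquad 2\ric(u,u)=t^2-\frac1{1-a^2}.\]
These two functions have a nondegenerate zero at $(a,t)=(0,1)$, which persists for small $\tau$.

\smallskip
\emph{Case 2: $[c,z]\neq0$ for some $c\in K_1$, $z\in K_2$.} Every $(\ad v)^2$ has rank at most one. By unique factorization, $(\ad v)^2=\rho(v)\otimes\xi(v)$, where $\rho$ and $\xi$ are homogeneous polynomial maps to $\g$ and $\g^*$ whose degrees add up to two. From $(\ad v)^2v=0$ we get $\xi(v)v=0$, so $\xi$ is not constant.

Suppose that $\xi$ and $\rho$ are linear. Then $\sigma(v,w)=\xi(v)w$ is skew, and \eqref{eq:polar} reads
\[3[v,[w,w']]=2\sigma(w,w')\rho(v)+\sigma(v,w')\rho(w)-\sigma(v,w)\rho(w').\]
As $D^2\neq0$, both $\rho(x)$ and $\sigma(\cdot,x)$ are nonzero, and $D^2c=0$ gives $\sigma(x,c)=0$. Taking $(w,w')=(x,c)$, we find $\sigma(v,c)\rho(x)=\sigma(v,x)\rho(c)$ for all $v$. So for some $s\in\R$ the vector $c-sx$ lies in the kernels of $\rho$ and $\sigma$, and by the formula it centralizes $\g'$. Since $z\in\g'$, we get $[c,z]=sDz=0$, a contradiction.

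Hence $\rho$ is constant, and $[\g,\g']$ is a central line. The ideal $R=\g'+\mz$ is then abelian, and every subspace $I$ between $\mz$ and $R$ is an ideal with $\codim\mz(I)=\dim I/\mz$. So $R$ has a chain as in Proposition~\ref{prop:flag}, and we may assume $m=n-2\dim R\geq1$.

By the Jacobi identity, the bracket maps $V=\mz(R)/R$ to $\mz$, and $\dim V-\dim\mz=m$. If $m\leq4$, Lemma~\ref{lem:null}(a) gives an $m$-dimensional $W\subset V$ with $B=0$. If $m\geq5$, then $\dim R\leq2$, so $\mz$ is a line; either $V$ is abelian or Lemma~\ref{lem:null}(b) applies, with the same conclusion. The preimage $\mh$ of $W$ satisfies Proposition~\ref{prop:flag}(b).
\end{proof}

\begin{lemma}\label{lem:rankone}
If the type is $4211$, $42111$, $5211$, $3321$, $431$ or $4311$, then $\g$ has a Ricci-flat metric.
\end{lemma}
\begin{proof}
We may assume that the core is nonzero. For these types, Lemma~\ref{lem:core} shows that it consists of a single term. That is, there is a Jordan basis with blocks $(c)$, $(v_1,\dots,v_\ell)$, $(v'_1,\dots,v'_{\ell+1})$ in which the only nonzero values of the core are $\mu_1(c,v_i)=v'_{i+1}$.

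Let $\ml$ be the span of all blocks other than $(c)$. Put $E=\mu_1(c,\cdot)\in\End\ml$ and $S=E+E^*$, with the adjoint taken for $g_0$. Then $S$ kills the remaining blocks and acts by
\[v'_1\mapsto v_1\mapsto v'_2\mapsto\dots\mapsto v_\ell\mapsto v'_{\ell+1}\mapsto0.\]
Write $\ml=L\oplus L'$, where $L'$ is the remaining block of length greater than one, if there is one, and $L$ is the span of the other blocks. On $L$ we have $S^2=D$, and $S$ is the raising operator of an action of $\sld$ with twice the given weights. If $L'\neq0$, the weights of $L$ are at most $2$.

If there is a block of length $4$ or $5$, let $b$ be its first vector. It is the only basis vector of weight $\leq-3$, and $Eb=0$. In type $5211$ let $w$ be the third vector of this block; otherwise put $w=0$.

\smallskip
\emph{The equations.} Take an adapted metric $1+X$ on $\ml$. Declare its orthogonal complement to be spanned by $x$ and $c'=c+sw$, with inverse metric $x\otimes x+x\otimes c'+c'\otimes x$. This metric is adapted to the given grading, and also to the refined one in which $x$ has weight $\frac12$ and $c$ has weight $-\frac12$.

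For the refined grading, $\mu(\tau)$ has degree $\geq\frac32$. By Lemma~\ref{lem:degree}, $\ric|_\ml$ has degree $\geq3$. When it vanishes, the only other possible components of $\ric$ are $\ric(c',b)$ and, in type $5211$, $\ric(x,b)$.

One component of $\ric|_\ml$ vanishes identically in two of the types. In type $42111$ let $k$ be the block of length one in $L$ other than $(v_1)$; in type $5211$ let $k=v'_2$. The weights of $k$ and $b$ add up to $-3$, so $\ric(k,b)$ depends only on the part of degree $\frac32$ of the bracket. This part consists of $D$, $E$ and the $c$-component of $\tau\mu_2$. For it we have $\ad k=0$, by $Dk=Ek=0$ and \eqref{eq:generic}. We also have $dk^\flat=0$, because $\im D+\im E$ has no component of weight opposite to that of $k$. So $\ric(k,b)=0$.

In all types, it follows that $\ric|_\ml$ lies in the space $\mathcal E$ of self-adjoint endomorphisms of degree $\geq3$ whose component in $\Hom(L',L)\cong L\otimes L'$ belongs to $S(L)\otimes L'$.

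\smallskip
\emph{The linearization.} At $\tau=s=0$, formula \eqref{eq:model} gives $2\Ric|_\ml=[D,D^*]+[D,E^*]+[E,D^*]$. This vanishes at $X=0$, and its derivative there is
\[X\mapsto[D,[S+D,X]].\]
We claim that the derivative is onto $\mathcal E$. It commutes with adjoints, so it suffices to check that its term of lowest degree is onto on each of the following summands.
\begin{itemize}
\item On $\End L$ this term is $\ad_D\ad_S$, and each factor is onto in the relevant degrees.
\item On $\End L'$ it is $\ad_D^2$, and only even degrees occur.
\item On $L\otimes L'$, consider $p\otimes q$ of degree $\geq3$ with $p=Sp'$. Then $q$ has positive weight, so $q=Dq'$, and $p'\otimes q'$ is mapped to $Dp\otimes q'-p\otimes q$. We conclude by descending induction on the weight of $p$.
\end{itemize}
In type $5211$ we add the equation $\ric(c',b)=0$. At $\tau=s=0$ it holds for all $X$. At $\tau=0$ and $X=0$, formula \eqref{eq:ric} gives $2\ric(c',b)=-s\,g_0(Dw,Db)=-s$. So the enlarged system also has surjective derivative.

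The implicit function theorem now gives metrics on $\g(\tau)$, converging as $\tau\to0$, that solve these equations. At most one component of $\ric$ is left: $\ric(x,b)$ in type $5211$, and $\ric(c',b)$ if there is a block of length $4$. By Lemma~\ref{lem:bianchi}, $\tr(\Ric\circ X_b)=0$, and the left side is this component times a factor continuous in $\tau$. At $\tau=0$ we have $X_b=-x^*\otimes b$, so the trace is $-\ric(b,x+c')$ and the factor is $-1$. Hence the last component vanishes for small $\tau$.
\end{proof}

\begin{lemma}\label{lem:four}
If the type is $422$ or $4221$, then $\g$ has a Ricci-flat metric.
\end{lemma}
\begin{proof}
Denote the blocks by $(a_1,\dots,a_4)$, $(y_1,z_1)$, $(y_2,z_2)$ and, if $n=10$, $(c)$. Put $Y=\Span{y_1,y_2}$, $Z=\Span{z_1,z_2}$ and $I=\Span{a_3,a_4}=\im D^2$. We may assume that the core is nonzero, and normalize it to
\[\mu_1(z_1,z_2)=a_4,\qquad\mu_1(y_1,z_2)=\mu_1(z_1,y_2)=a_3,\qquad\mu_1(y_1,y_2)=2a_2.\]
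We will construct a chain as in Proposition~\ref{prop:flag}(a).

Let $\mn=Z\oplus I$, the span of the positive weights. By degree, $x$ and the vectors of weight $\geq-1$ bracket $\mn$ into $I$, and $[a_1,\mn]\subset\mn+\R c$. There is no $c$-component, by \eqref{eq:generic} and $[a_1,a_3]=D[a_1,a_2]$. So $\mn$ is an ideal, and hence so is its center $I$. By degree and nilpotency $a_4$ is central, and so $[\g,I]=\R a_4$.

Let $T$ be the nilpotent endomorphism of $Z\cong\mn/I$ induced by $\ad a_1$. For $y\in Y$, let $y'$ be the $Y$-component of $[a_1,y]$. By \eqref{eq:generic}, $Dy'=-TDy$. Modulo $a_4$ we have $[y,z]\equiv\epsilon(Dy,z)a_3$ for $z\in Z$, where $\epsilon$ is the area form of $Z$. The Jacobi identity then gives
\[0\equiv[a_1,[y,z]]\equiv[y',z]+[y,Tz],\]
that is, $\epsilon(TDy,z)=\epsilon(Dy,Tz)$. So $T$ is a scalar, hence zero. Thus $[\g,\mn]\subset I$.

The ideal $\mc=\mz(I)$ has codimension one and does not contain $x$. Adding multiples of $x$ to the $y_i$, we may assume $Y\subset\mc$. Let $\mb=\mz(\mn)$. The elements $x,y_i,z_i$ act on $\mn$ independently, and they span the five-dimensional space of maps sending $Z$ to $I$, $a_3$ to $\R a_4$ and $a_4$ to zero. So $\mc=Y\oplus Z\oplus\mb$, and $[\mc,\mc]\subset\mb$ by the Jacobi identity.

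Now take $\mk=\mc$. On $\mb$, the operator $D$ has one block of length $4$ and, if $n=10$, one of length $1$. Call them $(a_1,\dots,a_4)$ and $(c)$ again; we still have $I=\Span{a_3,a_4}$.

For $y\in Y$, the operator $\ad y$ on $\mb$ commutes with $D$ and kills $I=D^2\mb$. Together with \eqref{eq:generic}, this gives
\[[y,a_1]\in I+\R c,\qquad[y,a_2],\,[y,c]\in\R a_4.\]
The element $v=[y_1,y_2]\in\mb$ has $D^2v=2[z_1,z_2]\neq0$ and $D^3v=0$, so it is a nonzero multiple of $a_2$ modulo $I+\R c$. From $\ad v=[\ad y_1,\ad y_2]$ we obtain $[v,c]=0$ and $[v,a_1]\in\R a_4$, with $[v,a_1]=0$ if $n=9$. So $[a_2,c]=0$. Then $D[a_1,c]=0$, and $[a_1,c]\in\R a_4$ by \eqref{eq:generic}. Altogether
\[[c,\g]\subset\R a_4,\qquad[a_2,\mc]\subset\R a_4,\]
and $\mb$ is abelian if $n=9$.

For $n=9$, take the chain $\R a_4\subset I\subset I+\R a_2\subset\mb$. The last term is centralized by $\mb+Z$, which has codimension three.

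For $n=10$, begin with $\R a_4\subset I\subset I+\R c\subset I_4=I+\R c+\R a_2$. The centralizers have codimension at most $0,1,2,3$. So $\mz(I_4)$ contains a seven-dimensional space $I_4\oplus Z\oplus\R v'$. Since $[Z,v']\subset I$, there is $0\neq z\in Z$ with $[z,v']\in\R a_4$. Then $\ad z$ has rank one on this space, so the abelian ideal $I_5=I_4+\R z$ has a centralizer of dimension at least six.
\end{proof}

\begin{theorem}\label{thm:ten}
Every nilpotent Lie algebra of dimension $\leq10$ has a Ricci-flat metric.
\end{theorem}
\begin{proof}
Abelian Lie algebras are flat, and by Theorem~\ref{thm:core} we may assume that the core is nonzero. By Lemma~\ref{lem:core}, the type is then a partition of $n-1\leq9$ that contains one of $211$, $321$, $431$, $422$.

If no block is longer than $2$, then $\g$ is two-step by \eqref{eq:polar}, and Theorem~\ref{thm:twostep} applies. If exactly one block has length $3$ and none is longer, Lemma~\ref{lem:three} applies. The remaining partitions are
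\[3321,\quad4211,\quad42111,\quad5211,\quad431,\quad4311,\quad422,\quad4221,\]
and they are covered by Lemmas~\ref{lem:rankone} and~\ref{lem:four}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
D.~V. Alekseevsky and B.~N. Kimel'fel'd.
Structure of homogeneous Riemannian spaces with zero Ricci curvature.
\emph{Funkcional. Anal. i Prilo\v zen.}, 9(2):5--11, 1975.

\bibitem{Anderson}
W.~N. Anderson, Jr.
Shorted operators.
\emph{SIAM J. Appl. Math.}, 20:520--525, 1971.

\bibitem{Boucetta}
M.~Boucetta.
Ricci flat left invariant Lorentzian metrics on 2-step nilpotent Lie groups.
arXiv:0910.2563.

\bibitem{Conti}
D.~Conti.
The Ricci-flatness that lurks in weight.
arXiv:2403.00697.

\bibitem{CdBR}
D.~Conti, V.~del Barco, and F.~A. Rossi.
Diagram involutions and homogeneous Ricci-flat metrics.
\emph{Manuscripta Math.}, 165:381--413, 2021.

\bibitem{CR}
D.~Conti and F.~A. Rossi.
Einstein nilpotent Lie groups.
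\emph{J. Pure Appl. Algebra}, 223(3):976--997, 2019.

\bibitem{GK}
M.~Goze and Y.~Khakimdjanov.
\emph{Nilpotent Lie algebras}.
Kluwer, Dordrecht, 1996.

\bibitem{GB}
M.~Guediri and M.~Bin-Asfour.
Ricci-flat left-invariant Lorentzian metrics on 2-step nilpotent Lie groups.
\emph{Arch. Math. (Brno)}, 50(3):171--192, 2014.

\bibitem{Hervik}
S.~Hervik.
Left-invariant pseudo-Riemannian metrics on Lie groups: the null cone.
arXiv:2402.03536.

\bibitem{Kostant}
B.~Kostant.
The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group.
\emph{Amer. J. Math.}, 81:973--1032, 1959.

\bibitem{Malcev}
A.~I. Malcev.
On a class of homogeneous spaces.
\emph{Amer. Math. Soc. Translation}, 39, 1951.

\bibitem{Mizoguchi}
F.~Mizoguchi.
Two-step nilpotent Lie algebras obtained by quivers and geometric structures.
arXiv:2610.25883.

\bibitem{XY}
Y.~Xiang and Z.~Yan.
Existence of left invariant Ricci flat metrics on nilpotent Lie groups.
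\emph{Arch. Math. (Basel)}, 117, 2021.

\end{thebibliography}

\end{document}
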